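\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb, latexsym, amsmath, amsfonts}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ra}{\rightarrow}
\newcommand{\z}{\zeta}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\epsilon}
\newcommand{\no}{\noindent}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\Lv}{\mathscr{L}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Hess}{Hess}

\title{The metric induced by the Robin function need not be complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

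\begin{document}

\begin{abstract}
Let $\La$ be the Robin function of a smoothly bounded pseudoconvex domain $D \subset \C^n$, $n>1$. Levenberg and Yamaguchi showed that $\log(-\La)$ is the potential of a K\"ahler metric, the $\La$-metric, and that this metric is complete when $D$ is strongly pseudoconvex or convex. We prove that it is not complete in general. In every dimension, completeness fails on a star-shaped domain with real algebraic boundary which is strongly pseudoconvex except at one point. It also fails on the worm domains. The proofs rest on a two-sided estimate that determines the size of the $\La$-metric, in all directions, on every smoothly bounded pseudoconvex domain. The same estimate gives completeness whenever $D$ has a defining function that is plurisubharmonic on the boundary, and for every smoothly bounded pseudoconvex domain in $\C^2$ after a generic polynomial change of coordinates.
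\end{abstract}

\maketitle

\section{Introduction}

\no Throughout, $D$ is a bounded pseudoconvex domain in $\C^n$, $n \geq 2$, with $C^\infty$-smooth boundary. Write $G(z,p)$ for its Green function with respect to the Laplacian of $\R^{2n}$, normalised so that $G(z,p)-|z-p|^{-2n+2}$ is harmonic in $z \in D$. The Robin function of $D$ is
\[
\La(p)=\lim_{z \ra p}\big(G(z,p)-|z-p|^{-2n+2}\big).
\]
By the work of Yamaguchi \cite{Y} and Levenberg--Yamaguchi \cite{LY}, $\log(-\La)$ is a real analytic, strongly plurisubharmonic exhaustion of $D$. It therefore defines a K\"ahler metric
\[
ds^2_p(v,v)=\sum_{j,k=1}^n \frac{\pa^2 \log(-\La)}{\pa z_j \pa \ov z_k}(p)\, v_j \ov v_k ,
\]
known as the $\La$-metric. We put $|v|_\La = ds_p^2(v,v)^{1/2}$.

\medskip

The first global question about this metric is whether it is complete. Levenberg and Yamaguchi proved that it is if $D$ is strongly pseudoconvex or convex. Much more has since been learnt in the strongly pseudoconvex case. There the $\La$-metric is comparable to the Kobayashi and Bergman metrics (Borah--Verma \cite{BV}), and it resembles the Bergman metric in its normal curvature, its geodesics and its $L^2$-cohomology (Borah \cite{B2}, \cite{B3}). The Bergman metric is complete on all smoothly bounded pseudoconvex domains \cite{Ohs}. To our knowledge, the corresponding question for the $\La$-metric has been open since \cite{LY}. Our first theorem answers it in the negative, and shows that one weakly pseudoconvex point can destroy completeness.

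\begin{thm}\label{main}
For every $n \geq 2$ there is a bounded, star-shaped, pseudoconvex domain $D \subset \C^n$, with smooth boundary and a polynomial defining function, such that $0 \in \pa D$ and
\begin{enumerate}
\item $\pa D$ is strongly pseudoconvex at every point other than $0$;
\item some curve in $D$ tends to $0$ and has finite length in the $\La$-metric, so that the $\La$-metric of $D$ is not complete;
\item there is a quadratic automorphism $F$ of $\C^n$ for which the $\La$-metric of $F(D)$ is complete.
\end{enumerate}
\end{thm}

\no In particular, completeness of the $\La$-metric is not a biholomorphic invariant.

\medskip

Let us explain why the known asymptotics do not decide the question. For $p$ near $\pa D$, let $\de=\de(p)$ be its distance to $\pa D$ and $\pi(p)$ the nearest boundary point. The asymptotics in \cite{LY} and \cite{BV} give a term of order $\de^{-2}$ in the complex normal direction and the Levi form divided by $\de$ in the complex tangential directions. Now tilt a Levi null vector by an angle of order $\de$. Motion in this direction changes $\log \de$ at unit rate, but the $\de^{-2}$ term is then no larger than the error terms, and it can be cancelled by them. One needs an estimate with no error term at all. Our second theorem provides it.

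Let $\psi$ be a smooth defining function for $D$ on $\C^n$ which equals the signed distance near $\pa D$. Let $\nu(\z) \in \C^n$ be the outer unit normal at $\z \in \pa D$, and let $\langle v,w\rangle=\sum v_j \ov w_j$. The complex tangent space is $H_\z=\{v: \langle v,\nu(\z)\rangle=0\}$, and $v_H=v-\langle v,\nu\rangle\nu$ is the projection of $v$ on it. For a vector based at $p \in D$, both $\nu$ and $v_H$ are taken at $\pi(p)$. We write $\Lv_\rho(v,w)=\sum \rho_{j\ov k}v_j\ov w_k$ for the complex Hessian of a function $\rho$, and $\Lv(v)=\Lv_\psi(v,v)$, $v \in H_\z$, for the Levi form.

Let $\mathscr V$ be the space of vector fields $X(z)=a+bz$, where $a\in\C^n$ and $b \in \C$, with the norm $\|X\|=|a|+|b|$. Each $X \in \mathscr V$ determines two smooth functions on $\pa D$,
\[
f_X(\z)=\langle X(\z),\nu(\z)\rangle \quad \text{and} \quad \ell_X(\z)=\Lv\big(X(\z)_H\big) \geq 0 .
\]
Exactly one field in $\mathscr V$ equals $v$ at $p$ and is complex tangential at $\pi(p)$, namely
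\begin{equation}\label{Xpv}
X_{p,v}(z)=v-\frac{\langle v,\nu\rangle}{\de}(z-p)=v_H-\frac{\langle v,\nu\rangle}{\de}\big(z-\pi(p)\big).
\end{equation}

\begin{thm}\label{size}
Let $D$ be a $C^\infty$-smoothly bounded pseudoconvex domain in $\C^n$. For $p \in D$ sufficiently near $\pa D$, $v \in \C^n$ and $X=X_{p,v}$,
\begin{align*}
ds^2_p(v,v) &\approx \de^{2n}\int_{\pa D}\bigg(\frac{|f_X(\z)|^2}{|\z-p|^{4n+1}}+\frac{\ell_X(\z)}{|\z-p|^{4n}}\bigg)\,dS_\z\\
&\approx \sum_{j=1}^{n}\de^{2j-2}|\nabla^j f_X|^2+\sum_{j=0}^{2n}\de^{j-1}|\nabla^j \ell_X|\\
&\qquad\quad +\de^{2n}\log\frac1\de\,\Big(|\nabla^{n+1}f_X|^2+|\nabla^{2n+1}\ell_X|\Big)+\de^{2n}\|X\|^2 .
\end{align*}
The derivatives are taken at $\pi(p)$, in the coordinates on $\pa D$ given by orthogonal projection to the tangent plane at that point.
\end{thm}

\no Here and below, the constants implied in $\approx$, $\lesssim$ and $O(\cdot)$ depend only on $D$ unless we say otherwise. No finite type hypothesis is made. The starting point of the proof is the second variation formula of \cite{LY}. This formula contains a nonlocal term, the $\ov\pa$-energy of a harmonic function, and the work consists in estimating that term from both sides.

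\medskip

Theorem \ref{size} exposes the boundary geometry behind completeness. Let $\II$ be the second fundamental form of $\pa D$, that is, the real Hessian of $\psi$ on tangent vectors. For $v \in H_\z$ put
\[
B(v)=\max_{w \in H_\z,\,|w|=1}\big(|\II(v,w)|+|\II(iv,w)|\big), \qquad \al(v)=\II(iv,i\nu).
\]
We extend $\al$ to a real $1$-form on $\pa D$ by $\al(i\nu)=0$. On $H_\z$ it is a constant multiple of the form introduced by D'Angelo \cite{DA}, whose cohomology class was used by Boas and Straube \cite{BS} in the $\ov\pa$-Neumann problem. Call $v \in H_\z$ \emph{flat} if $B(v)=0$. Flat vectors are Levi null, since $4\Lv(v)=\II(v,v)+\II(iv,iv)$.

\begin{thm}\label{loop}
Let $D$ be a $C^\infty$-smoothly bounded pseudoconvex domain in $\C^n$. If $\pa D$ contains a smooth closed curve $\ga$ whose tangent vectors are flat and $\int_\ga\al \neq 0$, then the $\La$-metric is not complete. This is the case for the worm domains of Diederich and Forn{\ae}ss.
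\end{thm}

\no In the opposite direction we have the following. It contains the two completeness theorems of \cite{LY} mentioned above, because strongly pseudoconvex domains and convex domains satisfy (a).

\begin{thm}\label{complete}
Let $D$ be a $C^\infty$-smoothly bounded pseudoconvex domain in $\C^n$. Suppose that there are a real function $h \in C^1(\pa D)$ and a constant $C$ with
\begin{equation}\label{crit}
|\al(v)+dh(v)|^2 \leq C\big(\Lv(v)+B(v)^2\big), \quad \z \in \pa D,\ v \in H_\z .
\end{equation}
Then the $\La$-distance from a fixed point to $p$ is at least $c\log(1/\de(p))-C'$ for some constants $c, C'>0$, and so the $\La$-metric is complete. Condition \eqref{crit} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $D$ has a smooth defining function whose complex Hessian is positive semidefinite at all points of $\pa D$;
\item[(b)] $\pa D$ has no nonzero flat vector.
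\end{enumerate}
\end{thm}

\no We do not claim that \eqref{crit} is necessary for completeness. In dimension two, however, it can always be achieved by a small change of coordinates.

\begin{thm}\label{generic}
Let $D$ be a $C^\infty$-smoothly bounded pseudoconvex domain in $\C^2$. Let $\mathscr U$ be the open set of polynomial maps $\C^2 \ra \C^2$ of degree at most three that are biholomorphic near $\ov D$. Then the $\La$-metric of $F(D)$ is complete for almost every $F \in \mathscr U$, and in particular for maps $F$ arbitrarily close to the identity.
\end{thm}

\section{Properties of the Green function}

\no In this section we collect the potential theory that is needed. From now on $\de=\de(p)<\de_0$, where $\de_0>0$ is small and depends only on $D$. Comparison with tangent balls gives $-\La(p)\approx\de^{-2n+2}$; see also \cite[theorem 1.1]{BV}. Set
\[
P(\z)=-\frac1\de\,\frac{\pa G}{\pa \nu_\z}(\z,p), \quad \z \in \pa D .
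\]

\begin{lem}\label{poisson}
For $\z \in \pa D$,
\begin{enumerate}
\item $P(\z)\approx|\z-p|^{-2n}$,
\item $|\nabla P(\z)|\lesssim|\z-p|^{-2n-1}$, where $\nabla$ is the gradient along $\pa D$,
\item $P(\z)=(4n-4)|\z-p|^{-2n}\big(1+O(|\z-p|^2/\de)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
The classical estimate of Widman \cite{W} and Zhao \cite{Z} for smoothly bounded domains is
\[
G(z,p)\approx|z-p|^{-2n+2}\min\Big\{1,\frac{\de(z)\de(p)}{|z-p|^2}\Big\}.
\]
Letting $z \ra \z$ along the normal gives (1). The same estimate shows that $G(z,p)\lesssim\de|\z-p|^{-2n+1}$ when $z \in D$ and $|z-\z|<|\z-p|/2$. On this set $G(\cdot,p)$ is harmonic, and it vanishes on $\pa D$. The rescaled boundary Schauder estimates therefore bound its derivatives of order $k=1,2$ at $\z$ by a constant times $\de|\z-p|^{-2n+1-k}$. This gives (2).

Choose $R$ so that $\pa D$ has interior and exterior tangent balls of radius $R$ at every point. Compare $G$ with the Green functions of the interior ball at $\z$ and of the complement of the exterior ball at $\z$. Their explicit Poisson kernels give
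\[
2\Re\langle\z-p,\nu(\z)\rangle-\frac{|\z-p|^2}{R}\ \leq\ \frac{\de P(\z)|\z-p|^{2n}}{2n-2}\ \leq\ 2\Re\langle\z-p,\nu(\z)\rangle+\frac{|\z-p|^2}{R}.
\]
(If $p$ is not in the interior ball, the left side is nonpositive and the first inequality is trivial.) Taylor's formula for $\psi$ at $\z$ shows that $\Re\langle\z-p,\nu(\z)\rangle=\de+O(|\z-p|^2)$, and (3) follows.
\end{proof}

Next we state the second variation formula of \cite{LY}; a proof is also given in \cite[(1.1) and theorem 3.1]{KLY}. Let $D(t)=\{z:\Psi(t,z)<0\}$, for $t\in \C$ near $0$, be a smooth family of smoothly bounded domains containing $p$, with $\pa_z\Psi\neq0$ on $\pa D(t)$. Let $g(t,z)$ and $\la(t)$ be the Green function and the Robin constant of $D(t)$ with pole at $p$. Then
\begin{equation}\label{var}
-\la_{t\ov t}=c_n\int_{\pa D(t)}k_2\,|\pa_z g|^2\,dS+4c_n\int_{D(t)}|\ov\pa_z g_t|^2\,dV,
\end{equation}
where $c_n>0$ depends only on $n$, $|\pa u|^2=\sum|u_j|^2$, $|\ov\pa u|^2=\sum|u_{\ov j}|^2$ and
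\[
k_2=|\pa_z\Psi|^{-3}\Big(\Psi_{t\ov t}|\pa_z\Psi|^2-2\Re\Big(\Psi_t\sum_j\Psi_{\ov j}\Psi_{j\ov t}\Big)+|\Psi_t|^2\sum_j\Psi_{j\ov j}\Big).
\]

Write $X\in\mathscr V$ in the form $X(z)=v+b(z-p)$ and define
\begin{equation}\label{defE}
E_p(X)=ds_p^2(v,v)+\big|(n-1)b+\pa\log(-\La)_p(v)\big|^2 .
\end{equation}
Let $\tau\geq0$ be the trace of the Levi form on $H_\z$, and let $u_X \in C^\infty(\ov D)$ be the harmonic function with boundary values $f_XP$. When the last term of \eqref{defE} vanishes, the identity in the next proof is the formula of \cite{LY} for the Hessian of $\log(-\La)$; compare \cite[(1.3)]{BV}. We keep $b$ free, so that no information about $\pa\La$ will be required.

\begin{prop}\label{energy}
For $X \in \mathscr V$,
\[
\de^{-2n}E_p(X)\approx\int_{\pa D}\frac{\ell_X+\tau|f_X|^2}{|\z-p|^{4n}}\,dS+\int_D|\ov\pa u_X|^2\,dV .
\]
Moreover, the boundary integral is $\gtrsim\|X\|^2$.
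\end{prop}

\begin{proof}
Take $\Psi(t,z)=\psi(z+tX(z))$. The map $z\mapsto z+tX(z)$ is a similarity of ratio $|1+tb|$ which carries $D(t)$ to $D$ and $p$ to $p+tv$. Hence
\[
g(t,z)=|1+tb|^{2n-2}G\big(z+tX(z),p+tv\big), \quad \la(t)=|1+tb|^{2n-2}\La(p+tv).
\]
Since $\log|1+tb|$ is harmonic, at $t=0$ we have
\[
\la_{t\ov t}/\la=\big(\log(-\la)\big)_{t\ov t}+\big|\big(\log(-\la)\big)_t\big|^2=E_p(X).
\]
The singular part of $g$ does not depend on $t$, so $g_t(0,\cdot)$ is harmonic on $D$. On $\pa D$ the function $G$ and its derivatives in the pole vanish, while $\pa G/\pa z_j=-\de P\ov\nu_j/2$. Thus $g_t(0,\cdot)=-\de u_X/2$, and $|\pa_zg|=\de P/2$ on $\pa D$. At $t=0$ and on $\pa D$ we also have
\begin{gather*}
\Psi_t=f_X/2,\quad \Psi_{\ov j}=\nu_j/2,\quad \Psi_{t\ov t}=\Lv_\psi(X,X),\\
\sum_j\Psi_{\ov j}\Psi_{j\ov t}=\Lv_\psi(\nu,X)/2,\quad \sum_j\Psi_{j\ov j}=\tau+\Lv_\psi(\nu,\nu).
\end{gather*}
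As $X_H=X-f_X\nu$, these give $k_2=2(\ell_X+\tau|f_X|^2)$. So \eqref{var} reads
\[
-\La(p)E_p(X)=c_n\de^2\Big(\frac12\int_{\pa D}(\ell_X+\tau|f_X|^2)P^2\,dS+\int_D|\ov\pa u_X|^2\,dV\Big),
\]
and the first assertion follows from lemma \ref{poisson}(1).

The Hermitian form $\int_{\pa D}(\ell_X+\tau|f_X|^2)\,dS$ on $\mathscr V$ is independent of $p$. If it vanishes at $X$, then $X$ vanishes on the nonempty open set of strongly pseudoconvex boundary points, and so $X=0$. The form is therefore positive definite. Since $|\z-p|$ is bounded, the second assertion follows.
\end{proof}

\section{Estimates on the $\La$-metric}

\no This section contains the proof of theorem \ref{size}. Given $p$, we make a translation and a unitary rotation so that $\pi(p)=0$ and $p=(0,\ldots,0,-\de)$. This changes $\|X\|$ by a bounded factor only. Let $x=(z_1,\ldots,z_{n-1},\Im z_n)\in\R^{2n-1}$ be the coordinate on the tangent plane $\{\Re z_n=0\}$. There is an $r_0>0$, independent of $p$, such that $\pa D$ is given near $0$ by a graph
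\[
\Re z_n=\omega(x), \quad |x|\leq r_0, \qquad \omega(x)=O(|x|^2),
\]
with uniform bounds on the derivatives of $\omega$. On this graph $|\z-p|\approx\de+|x|$, and on the rest of $\pa D$ we have $|\z-p|\approx1$. For each $k$, the $C^k$ norms of $f_X$ and $\ell_X$ are $O(\|X\|)$ and $O(\|X\|^2)$ respectively.

\begin{lem}\label{jets}
Fix $q\in\{1,2\}$ and an integer $k\geq1$. If the $C^{k+1}$ norm of $F$ on $\{|x|\leq r_0\}$ is at most $A$, then
\[
A^q+\int_{|x|<r_0}\frac{|F(x)|^q\,dx}{(\de+|x|)^{2n-1+kq}}\approx A^q+\sum_{j=0}^{k-1}\de^{(j-k)q}|\nabla^jF(0)|^q+\log\frac1\de\,|\nabla^kF(0)|^q .
\]
\end{lem}

\begin{proof}
Let $T$ be the Taylor polynomial of $F$ of degree $k$. As $|F-T|\lesssim A|x|^{k+1}$, the integral with $F-T$ in place of $F$ is $O(A^q)$. So we may replace $F$ by $T$. All norms on the polynomials of degree at most $k$ are equivalent. By scaling, the mean of $|T|^q$ over $\{|x|<r\}$, or over $\{r<|x|<2r\}$, is therefore comparable to $\sum_{j\leq k}r^{jq}|\nabla^jF(0)|^q$. Divide the region of integration into the ball $\{|x|<\de\}$ and the shells with $r=2^m\de\leq r_0/2$, $m \geq 0$; what is left contributes $O(A^q)$. The sum of $r^{(j-k)q}$ over these $r$ is comparable to $\de^{(j-k)q}$ if $j<k$, and to $\log(1/\de)$ if $j=k$.
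\end{proof}

Fix $X\in\mathscr V$, write $f=f_X$, $u=u_X$, and put
\[
J=\|X\|^2+\sum_{j=0}^n\de^{2(j-n-1)}|\nabla^jf(0)|^2+\log\frac1\de\,|\nabla^{n+1}f(0)|^2 .
\]
Apply lemma \ref{jets} with $q=2$, first to $f$ with $k=n+1$ and then to the first derivatives of $f$ with $k=n$. We obtain
\begin{equation}\label{J}
\|X\|^2+\int_{\pa D}\frac{|f|^2\,dS}{|\z-p|^{4n+1}}\approx J, \qquad \int_{\pa D}\frac{|\nabla f|^2\,dS}{|\z-p|^{4n-1}}\lesssim J .
\end{equation}

\begin{prop}\label{upper}
$\displaystyle\int_D|\ov\pa u|^2\,dV\lesssim J$.
\end{prop}

\begin{proof}
Let $c=\de_0/\mathrm{diam}(D)$. Define a Lipschitz function $U$ on $\ov D$ by
\[
U\big(\z-s\nu(\z)\big)=f(\z)P(\z)\Big(1-\frac{s}{c|\z-p|}\Big), \quad \z\in\pa D,\ 0\leq s\leq c|\z-p|,
\]
and $U=0$ elsewhere. By lemma \ref{poisson}, at the point $\z-s\nu(\z)$,
\[
|\nabla U|\lesssim|f(\z)||\z-p|^{-2n-1}+|\nabla f(\z)||\z-p|^{-2n}.
\]
Since $U=u$ on $\pa D$, the Dirichlet principle gives $\int_D|\nabla u|^2\leq\int_D|\nabla U|^2$. Now integrate first in $s$ and use \eqref{J}.
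\end{proof}

The reverse inequality is more delicate, because $\ov\pa u$ does not detect the holomorphic part of $u$. What saves us is that a nonzero polynomial of degree at most $n+1$, multiplied by the Poisson kernel of a half space, is never a CR function. Put $Q_\ep(x)=\ep^2+|x|^2$, and fix a norm $\|\cdot\|$ on the complex valued polynomials in $x\in\R^{2n-1}$ of degree at most $n+1$.

\begin{lem}\label{test}
There are finitely many functions $\chi^1,\ldots,\chi^N\in C_0^\infty(\{z \in \C^n: 1<|z|<2\})$ and a constant $c>0$ such that
\[
\max_{1 \leq l \leq N}\bigg|\int_{\Re z_n=0}T(x)\,Q_\ep(x)^{-n}\,\frac{\pa\chi^l}{\pa\ov z_1}\,dx\bigg|\geq c\|T\|
\]
for all $0\leq\ep\leq1$ and all polynomials $T$ of degree at most $n+1$.
\end{lem}

\begin{proof}
Let $T\neq0$. We claim that $\pa(TQ_\ep^{-n})/\pa\ov z_1$ does not vanish identically on $\{1<|x|<2\}$. The polynomial $Q_\ep$ is irreducible over $\C$, as its quadratic part has rank $2n-1\geq3$. Write $T=Q_\ep^kT_1$, where $Q_\ep$ does not divide $T_1$. Then $2k\leq n+1<2n$, so $k<n$. If the claim were false, we would have the polynomial identity
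\[
Q_\ep\,\frac{\pa T_1}{\pa\ov z_1}=(n-k)z_1T_1,
\]
which forces $Q_\ep$ to divide $T_1$. This proves the claim.

Consequently, for each pair $(\ep,T)$ with $\|T\|=1$ there is a test function for which the integral is nonzero. The same function serves for all nearby pairs, and the lemma follows by compactness.
\end{proof}

\begin{prop}\label{lower}
$\displaystyle J\lesssim\|X\|^2+\int_D|\ov\pa u|^2\,dV$.
\end{prop}

\begin{proof}
Let $\de\leq r\leq\de^{2/3}$ and $\ep=\de/r$. Let $T$ be the Taylor polynomial of $f$ at $0$ of degree $n+1$, and let $T_r(x)=T(rx)$. Thus
\begin{equation}\label{Tr}
\|T_r\|^2\approx\sum_{j=0}^{n+1}r^{2j}|\nabla^jf(0)|^2 .
\end{equation}
Let $\chi$ be a function from lemma \ref{test} which attains the maximum for $(\ep,T_r)$, and put $\sigma(z)=\chi(z/r)$. By the divergence theorem,
\begin{equation}\label{stokes}
\int_D(u_{\ov1}\sigma_{\ov n}-u_{\ov n}\sigma_{\ov1})\,dV=\frac12\int_{\pa D}fP\,(\nu_1\sigma_{\ov n}-\nu_n\sigma_{\ov1})\,dS .
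\end{equation}
The left side is $O\big(r^{n-1}\|\ov\pa u\|_{L^2(A_r)}\big)$, where $A_r=D\cap\{r<|z|<2r\}$.

On the right side, let $\z$ be the boundary point lying over $rx$; only $|x|\approx1$ matters. We have $\nu_1=O(r)$, $\nu_n=1+O(r)$ and $dS=r^{2n-1}(1+O(r))\,dx$. The point $\z/r$ is within $O(r)$ of the point $x$ of the tangent plane, and $|\z-p|^2=r^2Q_\ep(x)(1+O(r))$. Since $r^2/\de\leq\de^{1/3}$, lemma \ref{poisson}(3) gives
\[
P(\z)=(4n-4)r^{-2n}\big(Q_\ep(x)^{-n}+O(\de^{1/3})\big).
\]
Finally, $f(\z)=T_r(x)+O(r^{n+2}\|X\|)$. The right side of \eqref{stokes} is thus
\[
-(2n-2)r^{-2}\bigg(\int_{\Re z_n=0} T_rQ_\ep^{-n}\chi_{\ov1}\,dx+O\big(\de^{1/3}\|T_r\|+r^{n+2}\|X\|\big)\bigg).
\]
If $\de_0$ is small, lemma \ref{test} allows us to absorb the term $\de^{1/3}\|T_r\|$, and we get
\[
r^{-2n-2}\|T_r\|^2\lesssim\int_{A_r}|\ov\pa u|^2\,dV+r^2\|X\|^2 .
\]
Add these inequalities for $r=2^m\de\leq\de^{2/3}$, $m\geq0$. The sets $A_r$ are disjoint, and $\sum r^2\lesssim1$. By \eqref{Tr}, the inequality with $r=\de$ controls the terms of $J$ with $j\leq n$. Each of the inequalities has a left side $\gtrsim|\nabla^{n+1}f(0)|^2$, and their number is comparable to $\log(1/\de)$. This controls the logarithmic term.
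\end{proof}

\no\textit{Proof of theorem \ref{size}.} Propositions \ref{upper} and \ref{lower} say that $\|X\|^2+\int_D|\ov\pa u_X|^2\,dV\approx J$. Combine this with \eqref{J} and proposition \ref{energy}. The term $\|X\|^2$ is absorbed by the second assertion of that proposition, and $\tau\lesssim|\z-p|^{-1}$. We conclude that for every $X\in\mathscr V$,
\begin{equation}\label{EI}
\de^{-2n}E_p(X)\approx\int_{\pa D}\bigg(\frac{|f_X|^2}{|\z-p|^{4n+1}}+\frac{\ell_X}{|\z-p|^{4n}}\bigg)dS\approx J+\int_{\pa D}\frac{\ell_X\,dS}{|\z-p|^{4n}} .
\end{equation}
The term $j=0$ of $J$ shows in particular that $|f_X(\pi(p))|^2\lesssim\de^2E_p(X)$.

Now fix $v$, and write $X_{p,v}=v+b(z-p)$ with $b=-\langle v,\nu\rangle/\de$. Let
\[
X^*=v+b^*(z-p), \quad b^*=-\frac{\pa\log(-\La)_p(v)}{n-1}.
\]
Then $E_p(X^*)=ds^2_p(v,v)$ and $f_{X^*}(\pi(p))=\de(b^*-b)$. Hence $|b-b^*|^2\lesssim ds_p^2(v,v)$, and therefore
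\[
E_p(X_{p,v})=ds_p^2(v,v)+(n-1)^2|b-b^*|^2\approx ds^2_p(v,v).
\]
The first estimate of the theorem now follows from \eqref{EI}. For the second, apply lemma \ref{jets} to $\ell_X \geq 0$ with $q=1$ and $k=2n+1$, and recall that $f_X(\pi(p))=0$ for $X=X_{p,v}$. \hfill$\square$

\medskip

We will use several times the elementary bound
\begin{equation}\label{elem}
\int_{\pa D}|\z-p|^{-s}\,dS\lesssim\de^{2n-1-s} \quad \text{for fixed } s>2n-1 .
\end{equation}

\begin{cor}\label{crude}
$\de^{2n}|v|^2\lesssim ds_p^2(v,v)\lesssim\de^{-2}|v|^2$.
\end{cor}

\begin{proof}
The lower bound holds because $|v|\lesssim\|X_{p,v}\|$. For the upper bound, apply \eqref{defE}, \eqref{EI} and \eqref{elem} to the constant field $X=v$.
\end{proof}

\begin{rem}
The exponent $2n$ cannot be lowered. If $\pa D$ contains an open piece of a real hyperplane, $\pi(p)$ lies in this piece and $v=v_H$, then $f_X$ and $\ell_X$ vanish near $\pi(p)$, so that $ds^2_p(v,v)\approx\de^{2n}|v|^2$. Theorem \ref{size} also gives a localisation principle: if two smoothly bounded pseudoconvex domains coincide near a boundary point, then their $\La$-metrics are comparable near that point.
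\end{rem}

\section{Lengths of curves near the boundary}

\no We now identify the first terms in theorem \ref{size}. Let $W=d\nu$ be the Weingarten map of $\pa D$, so that $\II(v,w)=\Re\langle Wv,w\rangle$. For $v\in H_\z$ put
\[
\be(v)=\al(v)+i\,\II(v,i\nu).
\]
The real tangent space at $\z$ is $H_\z\oplus\R\, i\nu$, and
\begin{equation}\label{Wv}
Wv=(Wv)_H+\big(\Im\be(v)\big)\,i\nu, \qquad |(Wv)_H|\leq B(v), \qquad v \in H_\z.
\end{equation}

\begin{prop}\label{first}
Let $v \in \C^n$, $X=X_{p,v}$ and
\[
m_p(v)=\Big|\frac{\langle v,\nu\rangle}{\de}+\be(v_H)\Big|^2+B(v_H)^2 .
\]
Then
\[
m_p(v)+\frac{\Lv(v_H)}{\de}\ \lesssim\ |v|_\La^2\ \lesssim\ m_p(v)+\de^2\|X\|^2+\de^{2n}\int_{\pa D}\frac{\ell_X\,dS}{|\z-p|^{4n}} .
\]
\end{prop}

\begin{proof}
Let $b=-\langle v,\nu\rangle/\de$. By \eqref{Xpv}, the derivative of $f_X$ at $\pi(p)$ along a real tangent vector $w$ is $b\langle w,\nu\rangle+\langle v_H,Ww\rangle$. Now
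\[
\langle v_H,Ww\rangle=\II(v_H,w)-i\,\II(iv_H,w).
\]
For $w\in H_{\pi(p)}$ this is the whole derivative, and for $w=i\nu$ the derivative is $i(b-\be(v_H))$. Thus $|\nabla f_X|^2\approx m_p(v)$ at $\pi(p)$. Also $\ell_X(\pi(p))=\Lv(v_H)$, so the lower bound is contained in theorem \ref{size}. The upper bound follows from \eqref{EI}, since $\de^{2n}J\lesssim|\nabla f_X|^2+\de^2\|X\|^2$.
\end{proof}

The next proposition says that a short curve must project to an almost complex tangential curve, and that $\log\de$ must change along it nearly as prescribed by $\al$.

\begin{prop}\label{project}
For every vector $v \in \C^n$ based at $p$,
\[
|d\pi(v)-v_H|\lesssim\de\,|v|_\La \quad\text{and}\quad |d\log\de(v)-\al(v_H)|\lesssim|v|_\La .
\]
\end{prop}

\begin{proof}
Differentiating $p=\pi(p)-\de(p)\nu(\pi(p))$ gives $v=(I-\de W)d\pi(v)-d\de(v)\nu$. Hence
\[
d\de(v)=-\Re\langle v,\nu\rangle, \qquad (I-\de W)d\pi(v)=v_H+\big(\Im\langle v,\nu\rangle\big)\,i\nu .
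\]
Put $e=\langle v,\nu\rangle/\de+\be(v_H)$. Then $d\log\de(v)-\al(v_H)=-\Re e$, and by \eqref{Wv},
\[
(I-\de W)\big(d\pi(v)-v_H\big)=\de\big((\Im e)\,i\nu+(Wv_H)_H\big).
\]
By proposition \ref{first}, $|e|+B(v_H)\lesssim|v|_\La$.
\end{proof}

Conversely, curves which obey these two rules exactly can be very short. Let $\ga(s)$ be a smooth curve in $\pa D$ with $\ga'\in H_\ga$. By a \emph{lift} of $\ga$ we mean a curve
\[
p(s)=\ga(s)-\de(s)\nu(\ga(s)), \quad\text{where } 0<\de(s)<\de_0 \text{ and } \de'/\de=\al(\ga').
\]

\begin{prop}\label{lift}
Let $p(s)$ be a lift of $\ga$ and let $Y(z)=\ga'+\be(\ga')(z-\ga)$. Then $\|Y\|\lesssim|\ga'|$ and
\[
|p'|_\La^2\lesssim B(\ga')^2+\de^2|\ga'|^2+\de^{2n}\int_{\pa D}\frac{\ell_Y\,dS}{|\z-p|^{4n}} .
\]
\end{prop}

\begin{proof}
The bound on $\|Y\|$ is clear. By \eqref{Wv},
\[
p'=\ga'-\de\al(\ga')\nu-\de W\ga'=v-\de(W\ga')_H, \quad\text{where } v=\ga'-\de\be(\ga')\nu .
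\]
Corollary \ref{crude} gives $|\de(W\ga')_H|_\La\lesssim B(\ga')$. Moreover $X_{p,v}=Y$ and $m_p(v)=B(\ga')^2$. It remains to apply proposition \ref{first} to $v$.
\end{proof}

Finally, we record how to compute $\al$ from an arbitrary defining function.

\begin{lem}\label{alpha}
If $\rho$ is a smooth defining function for $D$, then for $v\in H_\z$,
\[
\al(v)+d\log|\nabla\rho|(v)=\frac{4\Re\Lv_\rho(v,\nu)}{|\nabla\rho|}.
\]
\end{lem}

\begin{proof}
The real Hessian satisfies $\Hess\rho(v,\nu)+\Hess\rho(iv,i\nu)=4\Re\Lv_\rho(v,\nu)$. The first term on the left is $d|\nabla\rho|(v)$. The second is $|\nabla\rho|\,\II(iv,i\nu)$, because $iv$ and $i\nu$ are tangent to $\pa D$.
\end{proof}

\section{Conditions for completeness}

\no\textit{Proof of theorem \ref{complete}.} Consider $\Phi=\log\de+h\circ\pi$ on $\{p \in D: \de(p)<\de_0\}$. By proposition \ref{project},
\[
d\Phi(v)=\al(v_H)+dh(v_H)+O(|v|_\La).
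\]
By \eqref{crit} and proposition \ref{first}, $|d\Phi(v)|\lesssim|v|_\La$; the constants now depend on $h$ and $C$ as well. Fix $p_0\in D$ and $0<\de_1<\min\{\de_0,\de(p_0)\}$. If $\de(p)<\de_1$, then any curve from $p_0$ to $p$ ends with an arc in $\{\de\leq\de_1\}$ that starts on $\{\de=\de_1\}$. Integrating $d\Phi$ along this arc, and using the boundedness of $h$, we get the stated lower bound for the distance. So bounded sets are relatively compact in $D$ and the metric is complete.

In case (a), let $\rho$ be the given defining function and take $h=\log|\nabla\rho|$. By lemma \ref{alpha} and the Cauchy--Schwarz inequality,
\[
|\al(v)+dh(v)|^2\lesssim\Lv_\rho(v,v)\Lv_\rho(\nu,\nu)\lesssim\Lv(v).
\]
In case (b), compactness gives $B(v)\gtrsim|v|$, and we take $h=0$. \hfill$\square$

\medskip

\no\textit{Proof of theorem \ref{generic}.} The $(1,0)$ vector field $Z=\psi_2\,\pa/\pa z_1-\psi_1\,\pa/\pa z_2$ spans the complex tangent line of $\pa D$. For $F\in\mathscr U$, the function $\rho=\psi\circ F^{-1}$ defines $F(D)$ near its boundary. For $\z\in\pa D$ let $S_F(\z)=\sum\rho_{jk}(F(\z))w_jw_k$, where $w=F'(\z)Z$. By the chain rule,
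\[
S_F=\sum_{j,k}\psi_{jk}Z_jZ_k-\pa\psi\big((F')^{-1}F''(Z,Z)\big).
\]
As $F$ is holomorphic, $S_F(\z)$ and $\ov ZS_F(\z)$ depend only on the $2$-jet of $F$ at $\z$, whereas
\[
ZS_F=-\pa\psi\big((F')^{-1}F'''(Z,Z,Z)\big)+\text{terms depending on the $2$-jet of } F.
\]
Thus, by varying the quadratic terms of $F$ at $\z$ we can move $S_F(\z)$ in any direction. By varying the cubic terms we can move $ZS_F(\z)$ in any direction while $S_F(\z)$ and $\ov ZS_F(\z)$ stay fixed. It follows that the three maps sending $(F,\z) \in \mathscr U \times \pa D$ to
\[
S_F\in\C, \qquad (S_F,ZS_F)\in\C^2, \qquad \big(S_F,|ZS_F|^2-|\ov ZS_F|^2\big)\in\C\times\R
\]
are submersions, the third on the open set where $ZS_F\neq0$. By the parametric form of Sard's theorem, for almost every $F$ the origin is a regular value of all three as functions of $\z$. Fix such an $F$.

Since $\dim\pa D=3$, the zero set $\Sigma_0$ of $S_F$ is a finite, possibly empty, union of disjoint smooth circles. The second map has no zeros, and the zeros of the third are isolated. Now $\Sigma_0$ is tangent to $H_\z$ exactly when $cZS_F+\ov c\,\ov ZS_F=0$ for some $c\neq0$, that is, when $|ZS_F|=|\ov ZS_F|$. So each circle is somewhere transverse to the complex tangent line.

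From here on we work on $M=\pa F(D)$, with its own $\nu$, $H$, $\al$ and $B$. Let $\Sigma=F(\Sigma_0)$. For $v\in H$, the real and imaginary parts of $\sum\rho_{jk}v_jv_k$ are
\[
\tfrac14|\nabla\rho|\big(\II(v,v)-\II(iv,iv)\big) \quad\text{and}\quad -\tfrac12|\nabla\rho|\,\II(iv,v).
\]
If $\Sigma$ is empty, we are therefore in case (b) of theorem \ref{complete}. Otherwise, since $0$ is a regular value of $S_F$,
\begin{equation}\label{Bdist}
B(v)\gtrsim\mathrm{dist}(\z,\Sigma)\,|v|, \quad \z \in M,\ v\in H_\z .
\end{equation}
The real $1$-form $\vartheta(w)=\Im\langle w,\nu\rangle$ on $M$ has kernel $H$, and its restriction to each circle of $\Sigma$ is not identically zero. So there is a smooth real function $k$ on $M$ such that $\al+k\vartheta$ has integral zero over each circle. Define $h$ on $\Sigma$ as a primitive of $-(\al+k\vartheta)$. Extend it smoothly to $M$, prescribing the derivatives normal to $\Sigma$, so that the covector $\al+k\vartheta+dh$ vanishes at every point of $\Sigma$. For $v\in H_\z$ we then have $|\al(v)+dh(v)|\lesssim\mathrm{dist}(\z,\Sigma)|v|$. Together with \eqref{Bdist} this gives \eqref{crit} for $F(D)$. \hfill$\square$

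\section{Existence of incomplete $\La$-metrics}

\no We begin with closed curves, for which the mechanism is simplest.

\medskip

\no\textit{Proof of theorem \ref{loop}.} Orient $\ga$ so that $\int_\ga\al<0$ and parametrise it periodically by $s\geq0$. A positive solution of $\de'/\de=\al(\ga')$ decays exponentially, and it stays below $\de_0$ if $\de(0)$ is small. It defines a lift $p(s)$ which leaves every compact subset of $D$.

In proposition \ref{lift} we have $B(\ga')=0$ and $\ell_Y(\ga)=\Lv(\ga')=0$. Since $\ell_Y\geq0$, its gradient vanishes at $\ga$ too, and so
\[
\ell_Y(\z)\lesssim|\ga'|^2|\z-\ga|^2\leq4|\ga'|^2|\z-p|^2 .
\]
By \eqref{elem}, $|p'|^2_\La\lesssim\de|\ga'|^2$. Hence the lift has finite length and the metric is not complete.

Near the circle $\ga(s)=(e^{is},0)$, a worm domain \cite{DF} is defined by
\[
\rho=\big|z_2+e^{i\log|z_1|^2}\big|^2-1 .
\]
Along $\ga$ we have $\nu=(0,1)$ and $|\nabla\rho|=2$. The complex tangent line is $\{z_2=0\}$, on which $\rho$ vanishes identically near $\ga$. So $\ga'$ is flat. Also $\rho_{1\ov2}=i/z_1$ along $\ga$, whence $\Lv_\rho(\ga',\nu)=-1$. Lemma \ref{alpha} gives $\int_\ga\al=-4\pi$. \hfill$\square$

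\medskip

For theorem \ref{main} we replace the circle by a spiral which shrinks to a point. It cannot be flat, as it consists of strongly pseudoconvex points. We will make it so nearly flat that its lift still has finite length. The shape of the defining function is suggested by the examples of Forn{\ae}ss \cite{F} and Behrens \cite{Be} of domains without local plurisubharmonic defining functions.

In the rest of this section, $t=|z_1|^2$ and $z_n=x+iy$. For a real polynomial $\phi(t,y)$, consider $\rho^0=x+\phi(t,y)$. Its derivatives are
\begin{equation}\label{ders}
\rho^0_1=\phi_t\ov z_1,\quad \rho^0_n=\tfrac12(1-i\phi_y),\quad \rho^0_{1\ov1}=(t\phi_t)_t,\quad \rho^0_{1\ov n}=\tfrac i2\phi_{ty}\ov z_1,\quad \rho^0_{n\ov n}=\tfrac14\phi_{yy}.
\end{equation}
Hence, at any point and for any vector $w$ with $\pa\rho^0(w)=0$,
\begin{equation}\label{levi0}
\Lv_{\rho^0}(w,w)=\frac{(t\phi_t)_t+N(\phi)}{1+\phi_y^2}\,|w_1|^2,
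\end{equation}
where
\[
N(\phi)=(t\phi_t)_t\phi_y^2-2t\phi_t\phi_y\phi_{ty}+t\phi_t^2\phi_{yy}.
\]
Let
\[
\phi^{(5)}=ty^4-t^2y^3+\tfrac23t^3y^2-\tfrac14t^4y+\tfrac1{25}t^5 .
\]
Direct differentiation shows that
\begin{equation}\label{phi5}
(t\phi^{(5)}_t)_t=(t-y)^4, \qquad \phi^{(5)}_t(y,y)=\tfrac15y^4, \qquad \phi^{(5)}_{ty}(y,y)=y^3 .
\end{equation}
The polynomial $N(\phi^{(5)})$ is homogeneous of degree $12$ in $(t,y)$. The operator $\phi\mapsto(t\phi_t)_t$ sends $t^{k+1}y^j$ to $(k+1)^2t^ky^j$. So there is a real homogeneous polynomial $\phi^{(13)}$ of degree $13$ with $(t\phi^{(13)}_t)_t=-N(\phi^{(5)})$. We fix
\[
\phi=\phi^{(5)}+\phi^{(13)} .
\]
All monomials of $N(\phi)-N(\phi^{(5)})$ have degree at least $20$. Therefore
\[
(t\phi_t)_t+N(\phi)=(t-y)^4+O\big(t^{20}+(t-y)^{20}\big),
\]
and in a neighbourhood of the origin
\begin{equation}\label{levi1}
-C|z|^{40}\leq(t\phi_t)_t+N(\phi)\leq2(t-y)^4+C|z|^{40}.
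\end{equation}

\begin{lem}\label{domain}
Let $\ep>0$ be sufficiently small, let $\kappa=\ep^{-27}$ and put
\[
\rho=x+\phi(t,y)+\kappa|z|^{28}, \qquad D=\{z\in\C^n:\rho<0\}.
\]
Then $D$ is a bounded star-shaped domain with $d\rho\neq0$ on $\pa D$. It is pseudoconvex, and strongly pseudoconvex except at $0$. Moreover,
\begin{equation}\label{trace}
\tau\lesssim(t-y)^4+|z|^{26} \quad\text{on } \pa D .
\end{equation}
\end{lem}

\begin{proof}
As a polynomial in the real coordinates of $\C^n$, $\phi$ has degree at most $26$ and vanishes to order $6$ at the origin. Hence $\ep^{-1}\rho(\ep z)$ differs from $x+|z|^{28}$ by a polynomial of degree at most $26$ with coefficients $O(\ep^5)$. For small $\ep$ it is positive on $\{|z|\geq2\}$, and on $\{|z|\leq2\}$ it is $C^1$-close to $x+|z|^{28}$. The latter function is convex and is negative at $(0,\ldots,0,-1/2)$. Each ray from this point meets its zero set exactly once, and transversally. This property is stable under $C^1$-small perturbations. So $D$ is a star-shaped domain contained in $\{|z|<2\ep\}$, and $d\rho\neq0$ on $\pa D$.

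In the rest of the proof $C$ denotes constants independent of $\ep$. Let $z\in\pa D$ and let $w$ be a unit vector with $\pa\rho(w)=0$. Choose $c\in\C$ so that $w^0=w+(0,\ldots,0,c)$ satisfies $\pa\rho^0(w^0)=0$. As $|\rho^0_n|\geq1/2$ and $\pa\rho^0(w)=-\kappa\,\pa|z|^{28}(w)$, we have $|c|\leq C\kappa|z|^{27}\leq C$. Hence
\[
|\Lv_{\rho^0}(w,w)-\Lv_{\rho^0}(w^0,w^0)|\leq C\kappa|z|^{27}.
\]
The eigenvalues of the complex Hessian of $|z|^{28}$ lie between $14|z|^{26}$ and $196|z|^{26}$. By \eqref{levi0} and \eqref{levi1},
\[
\Lv_\rho(w,w)\geq14\kappa|z|^{26}-C\kappa|z|^{27}-C|z|^{40},
\]
which is positive for $0<|z|\leq2\ep$ if $\ep$ is small. In the same way $\Lv_\rho(w,w)\leq2(t-y)^4+C\kappa|z|^{26}$, and this gives \eqref{trace} once $\ep$ is fixed.
\end{proof}

Fix such a domain $D$. The spiral will lie in the set $\{t=y\}$, where the main term of the Levi form vanishes.

\begin{lem}\label{spiral}
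There is a smooth curve $\ga(y)$, $0<y\leq y_0$, in $\pa D\cap\{t=y\}$ such that $\ga'\in H_\ga$ and
\begin{enumerate}
\item $|\ga|\approx y^{1/2}$ and $|\ga'|\approx y^{-9/2}$,
\item $B(\ga')\lesssim y^4|\ga'|$,
\item every positive solution of $\de'/\de=\al(\ga')$ lies between two positive multiples of $y^5$.
\end{enumerate}
\end{lem}

\begin{proof}
By the implicit function theorem, the equation
\[
x+\phi(y,y)+\kappa(y+x^2+y^2)^{14}=0
\]
has an analytic solution $x=x(y)=O(y^5)$ near $y=0$. For any real function $\theta(y)$, the curve
\[
\ga(y)=\big(\sqrt y\,e^{i\theta(y)},0,\ldots,0,x(y)+iy\big)
\]
lies in $\pa D\cap\{t=y\}$, and $|\ga|\approx y^{1/2}$. On $\{z_2=\cdots=z_{n-1}=0\}$, regard $\rho$ as a function of $(t,x,y)$. By \eqref{phi5}, along $\ga$,
\begin{equation}\label{rho1}
\rho_t=\tfrac15y^4+O(y^{12}), \qquad \rho_x=1+O(y^{13}), \qquad \rho_y=O(y^4).
\end{equation}
The real part of $\pa\rho(\ga')$ vanishes because $\ga$ lies in $\pa D$. Since $\ov\ga_1\ga_1'=\frac12+iy\theta'$, the imaginary part is $y\rho_t\theta'+\frac12(\rho_x-\rho_yx')$. We make it vanish by choosing
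\[
\theta'=-\frac{\rho_x-\rho_yx'}{2y\rho_t}=-\frac{5}{2y^5}\big(1+O(y)\big).
\]
Then $\ga'\in H_\ga$, $|\ga_1'|\approx y^{-9/2}$ and $\ga_n'=O(1)$. This proves (1).

By \eqref{rho1}, along $\ga$ we have $|\nabla\rho|=1+O(y^8)$ and
\[
\nu=\big(O(y^{9/2}),0,\ldots,0,1+O(y^4)\big).
\]
So $|w_n|\lesssim y^{9/2}|w|$ for all $w\in H_\ga$. The second derivatives of $\kappa|z|^{28}$ are $O(y^{13})$ on $\ga$. Those of $\phi$ with respect to $z_1,\ov z_1$ are $O(|\phi_t|+t|\phi_{tt}|)=O(y^4)$. The other nonzero second derivatives of $\phi$ involve the variable $y$ and are bounded. Hence $|\Hess\rho(v,w)|\lesssim y^4|v||w|$ for $v,w\in H_\ga$, which proves (2).

In $\Lv_\rho(\ga',\nu)=\sum\rho_{j\ov k}\ga_j'\ov\nu_k$, every term other than the one with $(j,k)=(1,n)$ is bounded. By \eqref{ders} and \eqref{phi5},
\[
\Lv_\rho(\ga',\nu)=\frac i2\,\phi_{ty}\Big(\frac12+iy\theta'\Big)\big(1+O(y^4)\big)+O(1)=\frac{5}{4y}+O(1).
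\]
Lemma \ref{alpha} now gives
\[
\al(\ga')+\frac{d}{dy}\log|\nabla\rho(\ga)|=\frac5y+O(1),
\]
and (3) follows by integration.
\end{proof}

\no\textit{Proof of theorem \ref{main}.} Let $D$ be the domain of lemma \ref{domain}, so that (1) holds. Let $\ga$ be the curve of lemma \ref{spiral}. A sufficiently small positive solution of $\de'/\de=\al(\ga')$ defines a lift $p(y)$, $0<y\leq y_0$. We have $\de\approx y^5$, and $p(y)\ra0$ as $y\ra0$.

The function $|z_1|^2-\Im z_n$ is Lipschitz on $\ov D$ and vanishes at $\ga(y)$. Also $|\z-\ga|\leq2|\z-p|$ for $\z \in \pa D$. Therefore \eqref{trace} gives
\[
\tau(\z)\lesssim|\z-\ga|^4+|\ga|^{26}\lesssim|\z-p|^4+y^{13}, \quad \z\in\pa D .
\]
The field $Y$ of proposition \ref{lift} satisfies $\ell_Y\lesssim\tau|\ga'|^2$. Since $4n-4>2n-1$, we may use \eqref{elem} to obtain
\[
\de^{2n}\int_{\pa D}\frac{\ell_Y\,dS}{|\z-p|^{4n}}\lesssim\Big(\de^3+\frac{y^{13}}{\de}\Big)|\ga'|^2\lesssim y^8|\ga'|^2 .
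\]
Proposition \ref{lift} and lemma \ref{spiral} now yield
\[
|p'(y)|_\La^2\lesssim(y^8+y^{10}+y^8)\,y^{-9}\lesssim y^{-1}.
\]
The length of the lift is thus at most a constant times $\int_0^{y_0}y^{-1/2}\,dy$, which is finite. This proves (2).

For (3), take
\[
F(z)=\big(z_1,\ldots,z_{n-1},\,z_n-z_1^2-\cdots-z_{n-1}^2\big).
\]
The domain $F(D)$ is strongly pseudoconvex away from $0$, so it has no nonzero flat vector there. Near $0$ it is defined by
\[
\rho\circ F^{-1}=\Re\big(z_n+z_1^2+\cdots+z_{n-1}^2\big)+O(|z|^6).
\]
Hence $\II(v,w)=2\Re\sum_{j<n}v_jw_j$ on $H_0$, and this form is nondegenerate. So there is no nonzero flat vector at $0$ either, and the $\La$-metric of $F(D)$ is complete by theorem \ref{complete}(b). \hfill$\square$

\end{document}
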